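\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\Ess{{\mathcal E}}
\def\MM{{\mathcal M}}
\def\wt{\mathrm{wt}}
\def\out{\mathrm{out}}
\def\inn{\mathrm{in}}
\def\inv{\mathrm{inv}}

\begin{document}
\pagestyle{plain}
\title{The shape of the cohomology of a Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M15, 05E14, 06A07}
\keywords{Schubert variety, Betti numbers, essential set, unimodality, Sperner property}

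\begin{abstract}
The essential set of [Reiner--Woo--Yong '11] organizes the relations in the
cohomology ring of a Schubert variety. We show that it also governs the
Hilbert function. For each $k$, among the Schubert varieties of all Lie types
with at most $k$ essential conditions, all but finitely many have unimodal
Betti numbers. In type $A$, so do all but finitely many preimages of
Grassmannian Schubert varieties. However, two essential conditions can destroy
the Sperner property, which holds in the smooth case by [Stanley '80].
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple complex algebraic group, with Borel subgroup $B$ and Weyl
group $W$. Write $\ell$ for the length function on $W$ and $\leq$ for the
Bruhat order. The {\bf Schubert variety} $X_w=\overline{BwB/B}$ is paved by
affine cells indexed by the interval $[e,w]$. Its cohomology therefore has a
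basis of Schubert classes $\{\sigma_x: x\leq w\}$, and its Betti numbers are
$$
b_d(w):=\dim H^{2d}(X_w,\QQ)=\#\{x\leq w:\ \ell(x)=d\}.
$$

If $X_w$ is smooth, the hard Lefschetz theorem has two classical consequences.
The first is that the Betti numbers are {\bf unimodal}: they weakly increase
and then weakly decrease. The second, due to Stanley \cite{Stanley}, is that
$[e,w]$ is {\bf Sperner}: no antichain has more than $\max_d b_d(w)$ elements.

For singular $X_w$, Bj\"orner and Ekedahl \cite{BE} used intersection
cohomology to recover the lower half of this picture. They proved that
$b_i(w)\leq b_j(w)$ for $i<j\leq \ell(w)-i$, and that these inequalities are
witnessed by disjoint chains. They also showed that any fixed number of top
Betti numbers weakly decrease once $\ell(w)$ is large. The range in between is
much less understood. Unimodality there is recorded as an open problem in
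\cite{BGH}, and would follow from the case of lower intervals in
\cite[Conjecture 2.11]{Brenti}. It cannot follow from a paving by affine cells
alone, since Stanton \cite{Stanton} found Schubert varieties in Grassmannians
whose Betti numbers are not unimodal.

Our aim is to determine what remains of the two classical consequences when
$X_w$ is cut out by boundedly many Schubert conditions. To count conditions in
a way that makes sense for every root system, we use the following terms.
\begin{enumerate}
\item[$\bullet$] A simple reflection $s$ is a {\bf right descent} of $w$ if
$ws<w$, and a {\bf right ascent} otherwise. Left descents and ascents are
defined using $sw$.
\item[$\bullet$] An element is {\bf bigrassmannian} if it has at most one
descent on each side.
\item[$\bullet$] The {\bf essential set} $\Ess(w)$ consists of the minimal
elements of $W\setminus[e,w]$.
\end{enumerate}
The last definition is due to Reiner, Woo and Yong \cite{RWY}. They showed
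that in type $A$ it recovers Fulton's minimal list of conditions
$\dim(V_r\cap\CC^s)\geq t$ on a flag $V_\bullet$ that define $X_w$. Their
presentation of the cohomology ring starts from
$$
H^*(X_w)\cong H^*(G/B)\Big/\sum_{v\in\Ess(w)}J_v,
\qquad J_v:=\mathrm{span}\{\sigma_x:x\geq v\}.
$$
A small essential set does not make this ring simple. Already when
$|\Ess(w)|=1$ it can require exponentially many relations, as conjectured in
\cite{RWY} and proved by St.~Dizier and Yong \cite{SY}.

\begin{theorem}
\label{main}
For each $k$, there are only finitely many pairs $(W,w)$, with $W$ an
irreducible Weyl group and $|\Ess(w)|\leq k$, for which the Betti numbers of
$X_w$ are not unimodal.

More generally, there are only finitely many triples $(W,u,w)$, in which $u$
has at most $k$ descents on each side and $w$ has at most $k$ ascents on each
side, for which the rank sizes of $[u,w]$ are not unimodal.
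\end{theorem}

The second assertion concerns the Hilbert function of the ideal
$J_uH^*(X_w)$, and it applies to every bigrassmannian $u$.

The closest earlier work we know is by Burrull, Gui and Hu \cite{BGH}. They
dilate a fixed Schubert variety in an affine Grassmannian, and show that its
rescaled Betti numbers converge to a log-concave function.
Theorem~\ref{main} is about the Betti numbers themselves, in every degree, and
the conditions defining $X_w$ may be placed anywhere. Our proof does not give
an effective bound on the exceptions, and it does not settle unimodality for
arbitrary $w$.

Section~\ref{tables} writes a Bruhat interval as a union of double cosets
indexed by contingency tables, and proves an exchange inequality for these
tables. Section~\ref{proof} deduces Theorem~\ref{main}. It treats the middle
degrees by a local limit theorem and the tails by a separate argument, a
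division of labor used by Odlyzko and Richmond \cite{OR} for convolution
powers.

Section~\ref{typeA} turns to type $A_{n-1}$. There we can also handle a family
with unbounded essential sets, and show that in high rank Stanton's phenomenon
disappears on passing to complete flags.

\begin{theorem}
\label{grass}
For all sufficiently large $n$, the preimage in $GL_n/B$ of every Schubert
variety in every Grassmannian of subspaces of $\CC^n$ has unimodal Betti
numbers.
\end{theorem}

One might hope to explain these theorems by Lefschetz operators, or by
matchings between consecutive ranks of $[e,w]$. Our last result shows that
Theorem~\ref{main} has no such explanation, and that Stanley's theorem does
not extend to singular Schubert varieties.

\begin{theorem}
\label{sperner}
Let $N$ be sufficiently large and $n=25N$. The two conditions
\begin{equation}
\label{two}
\dim(V_{5N}\cap\CC^{15N})\geq 3N,\qquad \dim(V_{10N}\cap\CC^{20N})\geq 8N
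\end{equation}
define a Schubert variety $X_w\subset GL_n/B$ with the following properties.
\begin{enumerate}
\item[(i)] The interval $[e,w]$ is not Sperner.
\item[(ii)] For at least $n^2/300$ consecutive values of $d$, one has
$b_d(w)\leq b_{d+1}(w)$, yet no injection from rank $d$ to rank $d+1$ of
$[e,w]$ sends every element to a larger one, and no class in $H^2(X_w)$
multiplies $H^{2d}(X_w)$ injectively into $H^{2d+2}(X_w)$.
\item[(iii)] There is a constant $c>1$ such that, for all large $K$, the Bruhat
interval of the Schubert variety $(X_w)^K\subset GL_{Kn}/B$ has an antichain
at least $c$ times as large as its largest rank.
\end{enumerate}
\end{theorem}

\section{Reducing Bruhat intervals to contingency tables}
\label{tables}

We first check that the second assertion of Theorem~\ref{main}, with $u=e$,
implies the first.

\begin{lemma}
An element $w$ has at most $|\Ess(w)|$ ascents on each side.
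\end{lemma}
\begin{proof}
Suppose $ws>w$. Then $ws\geq v$ for some $v\in\Ess(w)$. If $vs>v$, the lifting
property \cite[Prop.~2.2.7]{BB} would give $v\leq w$. So $s$ is a right descent
of $v$. By a theorem of Lascoux and Sch\"utzenberger, $v$ is bigrassmannian
\cite[Lemma 2.1]{RWY}, so $v$ determines $s$. Left ascents are treated in the
same way.
\end{proof}

Since finitely many groups may be ignored, we assume that $W$ is classical. In
type $A_{n-1}$ it is the group of permutations of $\Omega=[n]$. In the
{\bf signed types} $B_n$, $C_n$, $D_n$ it consists of permutations $x$ of
$\Omega=\{\pm1,\ldots,\pm n\}$ with $x(-i)=-x(i)$. For $r,s\in\Omega$ put
$$
t_{r,s}(x):=\#\{i\in\Omega:\ i\leq r,\ x(i)\leq s\}.
$$
In the signed types, for $0\leq a,b\leq n$, also put
$$
\inn_{a,b}(x):=\#\{1\leq i\leq a:\ |x(i)|\leq b\},\qquad
\out_{a,b}(x):=\#\{i>a:\ x(i)<-b\}.
$$
Type $D_n$ is the subgroup of type $B_n$ on which $\out_{0,0}$ is even. We use
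the following facts from \cite[\S\S 2.1, 8.1, 8.2]{BB}.
\begin{enumerate}
\item[(a)] In types $A,B,C$, one has $x\leq y$ if and only if
$t_{r,s}(x)\geq t_{r,s}(y)$ for all $r,s$. In the signed types these
inequalities imply $\out_{a,b}(x)\leq\out_{a,b}(y)$.
\item[(b)] In type $D$, one has $x\leq y$ if and only if the inequalities in (a)
hold and, for all $a,b\in[n]$,
$$
\left.\begin{array}{c}
\inn_{a,b}(x)=\inn_{a,b}(y)=0\\ \out_{a,b}(x)=\out_{a,b}(y)
\end{array}\right\}
\ \Longrightarrow\ \out_{0,b}(x)\equiv\out_{0,b}(y)\pmod 2.
$$
\item[(c)] Let $\inv$ count inversions on $\Omega$. Then $\ell=\inv$ in type
$A$, while $\ell=\frac12(\inv+\out_{0,0})$ in types $B,C$, and
$\ell=\frac12(\inv-\out_{0,0})$ in type $D$.
\end{enumerate}

Divide $[n]$ into $p$ consecutive nonempty {\bf blocks} $P_1,\ldots,P_p$ of
positions, and also into $p$ blocks $Q_1,\ldots,Q_p$ of values. In the signed
types, $P_{-i}:=-P_i$ and $Q_{-j}:=-Q_j$ are blocks too. Let $W_P$ and $W_Q$ be
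the parabolic subgroups $\prod_{i>0}S_{P_i}$ and $\prod_{j>0}S_{Q_j}$. The
{\bf table} of $x$ is the matrix
$$
M_{ij}:=|x(P_i)\cap Q_j|\qquad(i\in[p],\ j\in[p]\text{ or }\pm[p]).
$$
It is a complete invariant of the double coset $W_QxW_P$; see \cite{DS} for the
statistics of such tables in type $A$. The tables are exactly the nonnegative
integer matrices with row sums $|P_i|$ and column sums $|Q_j|$. Here columns
$j$ and $-j$ are summed together, and in type $D$ the negative columns must
have an even total. From now on, constants and $O(\cdot)$ terms depend only on
$p$ unless stated otherwise, and $\|\cdot\|$ is the Euclidean norm on matrices.

Write $[a]=1+q+\cdots+q^{a-1}$ and $[a]!=[1][2]\cdots[a]$ for the usual
$q$-analogues. We need two more facts.
\begin{enumerate}
\item[(d)] Let $\ell(M)$ be the length of the shortest element $x$ with table
$M$. By Kilmoyer's theorem \cite[\S 2.1]{GP}, applied to
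$W_P\cap x^{-1}W_Qx\cong\prod S_{M_{ij}}$, the length generating function of
the double coset is
$$
F_M(q)=q^{\ell(M)}\prod_{i=1}^p\frac{[\,|P_i|\,]!}{\prod_j[M_{ij}]!}\cdot
\prod_{j=1}^p[\,|Q_j|\,]!.
$$
This is a product of $q$-multinomials and $q$-factorials, so its coefficients
are symmetric and unimodal \cite{StanleySurvey}. The size $F_M(1)$ of the double
coset is proportional to the {\bf weight} $\wt(M):=1/\prod_{i,j}M_{ij}!$.
\item[(e)] The shortest element has no inversion within a block of positions
or a block of values. So by (c), $\ell(M)$ is a polynomial of degree at most
two in the entries of $M$. The center of symmetry $m(M)$ of $F_M$ is
$\ell(M)-\frac12\sum\binom{M_{ij}}2$ plus a constant depending on the blocks.
Up to that constant, it is thus a polynomial of degree at most two that depends
only on $p$ and the type. In particular
$|m(M)-m(M')|\leq C_1n\|M-M'\|$ for a constant $C_1$.
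\end{enumerate}

Call $(r,s)$ a {\bf grid point} if $r$ is the largest element of a block of
positions and $s$ is the largest element of a block of values. At grid points,
$t_{r,s}(x)$, $\inn_{r,s}(x)$, $\out_{r,s}(x)$ and $\out_{0,s}(x)$, whenever
defined, are linear forms in the table of $x$ with integer coefficients.

\begin{lemma}
\label{grid}
Suppose that $x$ is shortest and $y$ is longest in their respective double
cosets. Then $x\leq y$ if and only if the conditions in {\rm(a)} and {\rm(b)}
hold at grid points.
\end{lemma}
\begin{proof}
Assume that they hold at grid points. On each block of positions, $x$ increases
and $y$ decreases. Hence for fixed $s$, the difference $t_{r,s}(x)-t_{r,s}(y)$
is a concave function of $r$ between consecutive block ends. Taking inverses,
the same is true in $s$. A concave function that is nonnegative at both ends of
an interval is nonnegative throughout, so all the inequalities in (a) hold.

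In type $D$, the difference $\out_{a,b}(y)-\out_{a,b}(x)$ is therefore
nonnegative, and it is likewise concave in each variable between block ends.
If it vanishes strictly between two consecutive block ends, it vanishes on that
whole interval. Suppose that the implication in (b) fails for some $a,b\geq0$,
with $a+b$ minimal. Clearly $a>0$, and $b>0$ because $\out_{0,0}$ is even. If
$a$ is not a block end, the implication also fails at $(a-1,b)$. If $b$ is not
a block end, it also fails at $(a,b-1)$. Indeed, when $\inn_{a,b}(x)=0$, both
$\out_{0,b}(x)-\out_{a,b}(x)$ and $\out_{0,b-1}(x)-\out_{a,b-1}(x)$ count the
$i\in[a]$ with $x(i)<0$, and similarly for $y$. So $(a,b)$ is a grid point, a
contradiction.
\end{proof}

Now let $u\leq w$ be as in Theorem~\ref{main}, and let $p=2k+1\leq n$. Choose
the blocks so that every generator of $W_P$ is a right descent of $w$ and a
right ascent of $u$, and similarly for $W_Q$ on the left. Then $u$ is shortest
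and $w$ is longest in their double cosets. By the lifting property, $[u,w]$ is
a union of double cosets. Let $\MM$ be the set of their tables, so that
\begin{equation}
\label{mixture}
\sum_{x\in[u,w]}q^{\ell(x)}=\sum_{M\in\MM}F_M(q).
\end{equation}
Compare $w$ with the shortest element of a double coset, and $u$ with the
longest. Lemma~\ref{grid} shows that membership in $\MM$ is decided by (a) and
(b) at grid points.

\begin{example}
Let $u=e$ and $w=4231$, with blocks $\{1,2\},\{3,4\}$ on both sides. The set
$\MM$ consists of $\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$
and $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, and
\eqref{mixture} reads
$$
1+3q+5q^2+6q^3+4q^4+q^5=[2]^2+q[2]^4.
$$
\end{example}

The summands in \eqref{mixture} are unimodal but have different centers. The
next lemma is what controls the distribution of those centers. Let $\Lambda$ be
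the lattice of integer matrices whose row and column sums, in the sense above,
vanish. Let $E=\Lambda\otimes\RR$. Let $\Phi$ be the finite set of linear forms
consisting of the matrix entries and the forms listed before Lemma~\ref{grid}.
Both $\Lambda$ and $\Phi$ depend only on $p$ and the type. For $z,U\in E$, write
$z\sqsubset U$ if for each $\phi\in\Phi$ the number $\phi(z)$ is either zero or
strictly between $0$ and $\phi(U)$.

\begin{lemma}
\label{exchange}
Let $M,M'\in\MM$, and let $z\in2\Lambda$ satisfy $z\sqsubset M'-M$. Then $M+z$
and $M'-z$ lie in $\MM$, and
$$
\wt(M+z)\,\wt(M'-z)\ \geq\
\exp\left(\frac{\langle z,M'-M-z\rangle}{2n}\right)\wt(M)\,\wt(M')
\ \geq\ \wt(M)\,\wt(M').
$$
\end{lemma}
\begin{proof}
Each $\phi(M+z)$ either equals $\phi(M)$ or lies strictly between $\phi(M)$ and
$\phi(M')$. As $z$ is even, it follows that $M+z$ is a table and satisfies the
inequalities in (a) with respect to both $u$ and $w$.

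Suppose that in type $D$ the hypothesis of (b) holds at a grid point $(a,b)$,
for $M+z$ and one of $u,w$. Then $\inn_{a,b}$ and $\out_{a,b}$ take at $M+z$
extreme values of the ranges permitted on $\MM$. These cannot be strictly
between their values at $M$ and $M'$. So the same hypothesis holds for $M$, and
the conclusion passes from $M$ to $M+z$ because $z$ is even. Thus $M+z\in\MM$,
and by symmetry $M'-z\in\MM$.

In any one position, let $A\geq A'$ be the entries of $M$ and $M'$ in some
order, and let $\zeta\leq A-A'$ be the absolute value of the entry of $z$. This
position multiplies the product of the weights by
$$
\frac{A!\,A'!}{(A-\zeta)!\,(A'+\zeta)!}
=\prod_{i=1}^{\zeta}\frac{A-\zeta+i}{A'+i}
\geq\left(1+\frac{A-A'-\zeta}{n}\right)^{\zeta}
\geq\exp\left(\frac{\zeta(A-A'-\zeta)}{2n}\right).
$$
Multiply over all positions.
\end{proof}

Inequalities of this kind are familiar in separable convex integer programming
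\cite{MSW}. As in that subject, the vectors $z$ come from the sign-compatible
sums of Graver \cite{Graver}.

\begin{lemma}
\label{path}
For $U\in E$ and $0\leq\theta<1$, there is a $z\in2\Lambda$ with $z\sqsubset U$
and $\|z-\theta U\|=O(1)$. For $\theta=0$ one can take $z=0$.
\end{lemma}
\begin{proof}
Consider the cone of vectors in $E$ on which each $\phi\in\Phi$ either vanishes
or has the same sign as $\phi(U)$. Only finitely many such cones occur. Each is
rational and polyhedral, so we may fix finitely many generators
$g_i\in2\Lambda$ for each. Write $U=\sum\lambda_ig_i$ with $\lambda_i\geq0$, and
take $z=\sum\lfloor\theta\lambda_i\rfloor g_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

\subsection{A single double coset}

A {\bf kernel} is the coefficient sequence $f$ of $q^aF_M(q)/F_M(1)$, for some
table $M$ and integer $a$. It is a symmetric unimodal probability distribution
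on $\ZZ$. Write $m$ for its center and $s^2n^3$ for its variance, and call $s$
its {\bf width}. With $V(a)=\sum_{j\leq a}(j^2-1)/12$, fact (d) gives
\begin{equation}
\label{variance}
s^2n^3=\sum_i V(|P_i|)+\sum_j V(|Q_j|)-\sum_{i,j} V(M_{ij}).
\end{equation}
Some $|Q_j|$ is at least $n/p$, so for large $n$ we have $s_0\leq s\leq1$, where
$s_0>0$ is a constant.

Let $\gamma_s$ be the centered Gaussian density of variance $s^2$, and let
$\Delta f(d)=f(d+1)-f(d)$. The following is a standard type of estimate;
compare \cite{CJZ}.

\begin{lemma}
\label{local}
For $r=0,1,2$, as $n\to\infty$,
$$
n^{3(r+1)/2}\,\Delta^rf(d)=\gamma_s^{(r)}\left(\frac{d-m}{n^{3/2}}\right)+o(1),
$$
uniformly over all kernels $f$ and all $d\in\ZZ$.
\end{lemma}
\begin{proof}
Let $\chi(\theta)=\sum_df(d)e^{i\theta(d-m)}$, so that
$$
\Delta^rf(d)=\frac1{2\pi}\int_{-\pi}^{\pi}(e^{-i\theta}-1)^r
e^{-i\theta(d-m)}\chi(\theta)\,d\theta.
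$$
By (d), $\chi$ is a product of $3n$ factors $\chi_j^{\pm1}$, where
$\chi_j(\theta)=\sin(j\theta/2)/(j\sin(\theta/2))$ and $j\leq n$. For
$|j\theta|\leq1$ we have $\log\chi_j=-(j^2-1)\theta^2/24+O(j^4\theta^4)$. Hence
$\chi(\tau n^{-3/2})=e^{-s^2\tau^2/2}+o(1)$, uniformly for bounded $\tau$.

For $j\geq2$ and $|\theta|\leq\pi$, there is an absolute constant $c>0$ with
$$
|\chi_j(\theta)|\leq\exp(-c\min(1,j^2\theta^2)).
$$
When $j|\theta|\leq\pi$, this follows from
$1-\chi_j^2=2j^{-2}\sum_{a,b=1}^j\sin^2((a-b)\theta/2)$. Otherwise it follows
from $j\sin(|\theta|/2)\geq j\sin(\pi/2j)\geq\sqrt2$. By (d), $\chi$ is the
product of $\prod_{j\leq n/p}\chi_j$ with another characteristic function.
Therefore
$$
|\chi(\tau n^{-3/2})|\leq\exp(-c'\min(n,\tau^2))
\qquad\text{for }|\tau|\leq\pi n^{3/2},
$$
with $c'>0$ constant. Substitute $\theta=\tau n^{-3/2}$ in the integral. The
range $|\tau|\geq\sqrt n$ contributes an exponentially small amount, and on the
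remaining range the integrand is dominated by $|\tau|^re^{-c'\tau^2}$.
\end{proof}

\subsection{A criterion for unimodality}

Write $B(x,\epsilon)$ for a closed Euclidean ball.

\begin{definition}
A probability measure $\nu$ on a Euclidean space is {\bf locally log-concave}
if for each $z\neq0$ there is a $\kappa>0$, depending only on the line spanned
by $z$, such that
\begin{equation}
\label{balls}
\nu(B(x,\epsilon))^2\geq\nu(B(x-z,\epsilon))\,\nu(B(x+z,\epsilon))
\quad\text{for all $x$ and all }0<\epsilon<\kappa\|z\|.
\end{equation}
\end{definition}

The first part of the next proof is a variant of Borell's theorem on
log-concave measures \cite{Borell}.

\begin{lemma}
\label{limit}
Let $\nu$ be locally log-concave, let $L$ be a linear form, and let $s>0$. Put
$\psi(t)=\int\gamma_s(t-L(x))\,d\nu(x)$. Then $\psi'$ has exactly one zero, and
$\psi''$ is negative there.
\end{lemma}
\begin{proof}
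Work inside the smallest affine subspace of full measure, and let $a$ be its
dimension. If $a=0$ then $\psi$ is Gaussian, so assume $a>0$. Define
$$
\rho(x):=\liminf_{\epsilon\to0}
\frac{\nu(B(x,\epsilon))}{\mathrm{vol}\,B(x,\epsilon)},
\qquad Z:=\{x:\rho(x)=\infty\}.
$$
By \eqref{balls}, $\rho(x)^2\geq\rho(x-z)\rho(x+z)$ whenever both factors on the
right are positive. By differentiation of measures
\cite[Theorems 7.14, 7.15]{Rudin}, $\rho$ is a density for the absolutely
continuous part of $\nu$, while $Z$ has Lebesgue measure zero and carries the
singular part.

Suppose that $\nu$ is singular. Then $Z$ affinely spans the space and is closed
under midpoints. It therefore contains all vertices of some parallelepiped with
linearly independent edges $v_1,\ldots,v_a$. Subdivide each edge into $2^j$
equal parts. Every point of the resulting grid is obtained from the vertices by
repeatedly taking midpoints of pairs $x\pm z$, where $z$ is parallel to some
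$v_i$ and $\|z\|\geq2^{-j}\|v_i\|$. Take $\epsilon=c2^{-j}$, with $c>0$ small
and independent of $j$. Then \eqref{balls} applies at every step, and the balls
of radius $\epsilon$ about the grid points are disjoint. Each has mass at least
the least mass of such a ball about a vertex. There are at least $2^{ja}$ of
them and the vertices lie in $Z$, so their total mass tends to infinity with
$j$. This is absurd.

So $\{\rho>0\}$ has positive Lebesgue measure. If $x\in Z$, then $Z$ contains
$\frac12(x+\{\rho>0\})$, which is impossible. Hence $Z$ is empty and $\nu$ has
density $\rho$.

Put $s'=s/\sqrt2$ and $\psi_1(t)=\int\gamma_{s'}(t-L(x))\rho(x)\,dx$. The
integrand is midpoint log-concave in $(t,x)$. By the Pr\'ekopa--Leindler
inequality \cite{Prekopa}, the smooth positive density $\psi_1$ is log-concave.
Let $t_1$ be a point where it is largest. Since $\psi=\psi_1*\gamma_{s'}$, at
any zero $t$ of $\psi'$ we have
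$$
s'^2\psi''(t)=\int(y-t)\gamma_{s'}(t-y)\psi_1'(y)\,dy
=\int(y-t_1)\gamma_{s'}(t-y)\psi_1'(y)\,dy<0.
$$
So $\psi'$ has at most one zero. It has one because $\psi$ attains its maximum.
\end{proof}

\begin{proposition}
\label{criterion}
For each $n$ in an infinite set, let $f$ be a random kernel taking finitely
many values, with center $m$ and width $s$. Let $b(d)=\EE f(d)$. Choose real
numbers $m_n$ and put $Y=(m-m_n)/n^{3/2}$. Consider the following conditions.
\begin{enumerate}
\item[(T)] For each $\delta>0$ there is an $R$ such that, for all large $n$, all
$y\geq R$, and both signs,
$$
\PP(\pm Y\geq y)\leq\delta\,\PP(y-2\leq\pm Y\leq y-1).
$$
\item[(L)] The width $s$ converges in probability to a constant, and the law of
$Y$ converges to a linear image of a locally log-concave measure.
\end{enumerate}
If {\rm(T)} holds, there is an $R$ such that, for large $n$, the sequence $b(d)$
weakly increases on $d\leq m_n-Rn^{3/2}$ and weakly decreases on
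$d\geq m_n+Rn^{3/2}$. If {\rm(L)} holds as well, then $b$ is unimodal for large
$n$.
\end{proposition}
\begin{proof}
Fix $d$ and let $y=(d-m_n)/n^{3/2}$. If $Y\leq y$, then $\Delta f(d)\leq0$
because $f$ is symmetric and unimodal. By Lemma~\ref{local}, there are constants
$A,a>0$ such that $n^3\Delta f(d)\leq A$ always, and $n^3\Delta f(d)\leq-a$ when
$y-2\leq Y\leq y-1$. Thus
$$
n^3\Delta b(d)\leq A\,\PP(Y\geq y)-a\,\PP(y-2\leq Y\leq y-1).
$$
By (T) with $\delta=a/A$, this is nonpositive for $y\geq R$. The other tail is
symmetric.

Now assume (L). Let $\psi$ be the limit law of $Y$ convolved with the Gaussian
of the limiting width. The functions $\gamma_s^{(r)}(t)$, for $r\leq2$, are
bounded and uniformly Lipschitz in $(s,t)\in[s_0,1]\times\RR$. So
Lemma~\ref{local} gives
$$
n^{3(r+1)/2}\Delta^rb(d)=\psi^{(r)}(y)+o(1)\qquad(r=1,2),
$$
uniformly in $d$. Let $t_0$ be the zero of $\psi'$ given by Lemma~\ref{limit}.
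Choose $\eta>0$ with $\psi''<0$ on $[t_0-2\eta,t_0+2\eta]$, and enlarge $R$ so
that $R>|t_0|+2\eta$. For large $n$, the difference $\Delta b$ is positive on
$-R-1\leq y\leq t_0-\eta$, strictly decreasing on $|y-t_0|\leq2\eta$, and
negative on $t_0+\eta\leq y\leq R+1$. Together with the tails, this proves that
$b$ is unimodal.
\end{proof}

\subsection{The tails}
\label{tails}

Return to the interval $[u,w]$. Let $M$ be the table of a uniformly random
element, so that its probability is proportional to $\wt(M)$. Fix a table
$M^*\in\MM$ of largest weight.

\begin{lemma}
\label{tail-lemma}
Given $a,\delta>0$, there are $R$ and $n_0$, depending only on $a,\delta,p$,
with the following property. Let $n\geq n_0$, and let $g:\MM\to\RR$ satisfy
$g(M^*)=0$ and $|g(M)-g(M')|\leq\|M-M'\|$. Then for all $t\geq R\sqrt n$,
$$
\PP(g\geq t)\leq\delta\,\PP\big(t-2a\sqrt n\leq g\leq t-a\sqrt n\big).
$$
\end{lemma}
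\begin{proof}
Take $R\geq\max(4,4a)$. Let $\MM'$ be the set of tables in the event on the
right. We move each table of the event on the left towards $M^*$, and compare
its weight with the weights of the tables of $\MM'$ that it passes through.

Suppose $g(M)\geq t$. Put $U=M^*-M$ and $h=\lceil\|U\|\rceil$. For $0\leq j<h$,
let $z_j$ be given by Lemma~\ref{path} with $\theta=j/h$. By
Lemma~\ref{exchange}, both $M_j:=M+z_j$ and $M^*-z_j$ lie in $\MM$. The sequence
$g(M_j)$ starts at a value at least $t$, moves in steps of size $O(1)$, and ends
at a value $O(1)$. So for large $n$, at least $ca\sqrt n$ indices $j$ have
$M_j\in\MM'$, where $c>0$ is a constant.

For such an index, $\|M_j-M\|\geq a\sqrt n$ and $\|M_j-M^*\|\geq t/2$. Hence,
for large $n$,
$$
j\geq\tfrac12a\sqrt n,\qquad h-j\geq\tfrac14R\sqrt n,\qquad
\langle z_j,U-z_j\rangle=j(h-j)+O(h)\geq\tfrac12j(h-j).
$$
Since $\wt(M^*-z_j)\leq\wt(M^*)$, Lemma~\ref{exchange} gives
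\begin{equation}
\label{gain}
\wt(M)\leq\wt(M_j)\exp\left(-\frac{Rj}{16\sqrt n}\right).
\end{equation}

Next fix $j$ and $M'\in\MM'$, and count the tables $M$ with $g(M)\geq t$ and
$M_j=M'$. Any such table satisfies
$$
M'-M^*=\frac{h-j}{h}(M-M^*)+O(1).
$$
Taking norms leaves $O(1)$ possibilities for $h$. Given $h$, the table $M$ lies
in a ball of radius $O(h/(h-j))$, and $h/(h-j)\leq1+j/\sqrt n$. So there are
$O((1+j/\sqrt n)^{2p^2})$ such tables. Summing \eqref{gain} over all pairs
$(M,j)$ now gives, for a constant $C$,
$$
ca\sqrt n\sum_{g(M)\geq t}\wt(M)\ \leq\ C\sum_{M'\in\MM'}\wt(M')
\sum_{j\geq a\sqrt n/2}\exp\left(-\Big(\frac R{16}-2p^2\Big)\frac j{\sqrt n}\right).
$$
If $R':=R/16-2p^2\geq1$, the last sum is at most $2\sqrt n\,e^{-aR'/2}$. The
lemma follows on taking $R$ large.
\end{proof}

Let $f$ be the kernel of $F_M$, and put $m_n=m(M^*)$. By \eqref{mixture},
$\EE f(d)$ is proportional to the number of elements of length $d$ in $[u,w]$.
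By (e), Lemma~\ref{tail-lemma} applies to $g=\pm(m(M)-m_n)/(C_1n)$ with
$a=1/C_1$. This is condition (T). Applying the lemma to $g=\|M-M^*\|$ shows
that the laws $\nu_n$ of
$$
\xi:=(M-M^*)/\sqrt n\in E
$$
form a tight family.

\subsection{The middle degrees}

Suppose that Theorem~\ref{main} fails. Then there is a sequence of non-unimodal
intervals of one classical type, with $p$ fixed and $n\to\infty$. Pass to a
subsequence along which $\nu_n$ converges weakly to some $\nu$, and along which
$M^*/n$ and the width of the kernel of $F_{M^*}$ converge. By \eqref{variance}
and tightness, the width of $f$ converges in probability to a constant. By (e),
$$
m(M)-m(M^*)=\langle\nabla m(M^*),M-M^*\rangle+O(\|M-M^*\|^2),
$$
and $\nabla m(M^*)/n$ converges to a linear form $L$. Hence $Y-L(\xi)\to0$ in
probability. To verify (L), it remains to show that $\nu$ is locally
log-concave.

Fix $z\in E\setminus\{0\}$. Choose $\kappa>0$, depending only on the line
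through $z$, so that $|\phi(y)|\leq\frac12|\phi(z)|$ whenever $\phi\in\Phi$,
$\phi(z)\neq0$ and $\|y\|\leq2\kappa\|z\|$. The forms in $\Phi$ that vanish on
$z$ cut out a rational subspace of $E$. So there are $z_n\in2\Lambda$ in this
subspace with $z_n/\sqrt n\to z$.

Let $x\in E$ and $\epsilon<\epsilon'<\epsilon''<\kappa\|z\|$. Suppose that
$M,M'\in\MM$ rescale to points of the open balls $B^\circ(x-z,\epsilon')$ and
$B^\circ(x+z,\epsilon')$. Then $M'-M=\sqrt n(2z+y)$ with $\|y\|\leq2\kappa\|z\|$,
so $z_n\sqsubset M'-M$ for large $n$. By Lemma~\ref{exchange}, the injection
$(M,M')\mapsto(M+z_n,M'-z_n)$ takes such pairs to pairs in $\MM$ without
decreasing the product of the weights. For large $n$, both new tables rescale
into $B(x,\epsilon'')$. Thus
$$
\nu_n(B(x,\epsilon''))^2\geq
\nu_n(B^\circ(x-z,\epsilon'))\,\nu_n(B^\circ(x+z,\epsilon')).
$$
The ball on the left is closed and those on the right are open, so this
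inequality passes to the weak limit. Letting $\epsilon''$ decrease to $\epsilon$
gives \eqref{balls}.

Proposition~\ref{criterion} now shows that the intervals in our subsequence are
eventually unimodal. This contradiction proves Theorem~\ref{main}. \qed

\section{Further results in type $A$}
\label{typeA}

\subsection{Proof of Theorem~\ref{grass}}

Schubert varieties in the Grassmannian of $r$-planes in $\CC^n$ are indexed by
partitions $\lambda$ inside an $r\times(n-r)$ rectangle. Their preimages in
$GL_n/B$ have Poincar\'e polynomials
$$
[r]!\,[n-r]!\sum_{\mu\subseteq\lambda}q^{|\mu|}.
$$
Here $[r]![n-r]!=F_M$ for a diagonal $2\times2$ table $M$. So
Proposition~\ref{criterion} applies, with a kernel that is fixed except for a
shift by $X=|\mu|$, where $\mu\subseteq\lambda$ is uniformly random. Let $x_0$
be a median of $X$, and choose $m_n$ so that $Y=(X-x_0)/n^{3/2}$. We need two
estimates.

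The first comes from the discrete Pr\'ekopa--Leindler inequality of Klartag and
Lehec \cite{KL}, in the form proved by Halikias, Klartag and Slomka \cite{HKS}.
If $0\leq\theta\leq1$ and nonnegative functions on $\ZZ^r$ satisfy
$$
f_1(x)f_2(y)\leq f_3(\lfloor\theta x+(1-\theta)y\rfloor)\,
f_4(\lceil(1-\theta)x+\theta y\rceil)
$$
for all $x,y$, with rounding taken coordinatewise, then
$\sum f_1\sum f_2\leq\sum f_3\sum f_4$. Rounding a convex combination of
partitions inside $\lambda$ gives a partition inside $\lambda$, and changes the
size by at most $n$. Hence for intervals $A,A'\subseteq\RR$, with
$I=[-n^{-1/2},n^{-1/2}]$,
\begin{equation}
\label{PL}
\PP(Y\in A)\,\PP(Y\in A')\leq
\PP\big(Y\in\theta A+(1-\theta)A'+I\big)\,
\PP\big(Y\in(1-\theta)A+\theta A'+I\big).
\end{equation}

The second estimate is
\begin{equation}
\label{subgaussian}
\PP(\pm Y\geq t)\leq4e^{-t^2}\qquad(t\geq0).
\end{equation}
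To prove it, encode $\mu$ by its boundary path $g_\mu:\{0,\ldots,n\}\to\ZZ$,
which rises from $0$ to $r$ in steps of $0$ or $1$. Orient the paths so that
$\mu\subseteq\lambda$ means $g_\mu\geq g_\lambda$. Then $|\mu|+\sum_ig_\mu(i)$
is constant. Take two independent random partitions $\mu,\mu'$, and condition
on $S=g_\mu+g_{\mu'}$. The difference $D=g_\mu-g_{\mu'}$ is then a uniform
bridge with steps $\pm1$ at prescribed times, conditioned on the event
$|D|\leq S-2g_\lambda$.

Without this last conditioning, the law of $|D|$ gives each nonnegative bridge
a weight proportional to $2^{\#\text{zeros}}$. Nonnegative bridges form a
distributive lattice, on which the number of zeros is modular. The FKG
inequality \cite{FKG} therefore shows that conditioning on a decreasing event
does not increase $\PP(\max|D|\geq y)$. For an unconditioned bridge with
$2a\leq n$ steps, the reflection principle bounds this probability, for
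positive integers $y$, by $2\binom{2a}{a+y}/\binom{2a}{a}\leq2e^{-y^2/n}$.
Since $\big||\mu|-|\mu'|\big|\leq n\max|D|$ and $x_0$ is a median,
\eqref{subgaussian} follows.

We can now check (T). Put $T(y)=\PP(Y\geq y)$, and fix $0<\delta<\frac12$. As
$T(0)\geq\frac12$, estimate \eqref{subgaussian} gives a point $y_0\geq0$,
bounded in terms of $\delta$, with $T(y_0)>0$ and
$T(y_0+\frac12)\leq\delta T(y_0)$. For $y\geq y_0+1$, apply \eqref{PL} to
$[y,\infty)$ and $[y_0,\infty)$, with $(1-\theta)(y-y_0)=\frac12+n^{-1/2}$. For
large $n$ this yields
$$
T(y)T(y_0)\leq T(y-1)\,T(y_0+\tfrac12),
\qquad\text{so}\qquad T(y)\leq\delta\,T(y-1).
$$
Thus for $y\geq y_0+2$ we have $T(y)\leq\delta^2T(y-2)$, while
$T(y-2)-T(y-1)\geq(1-\delta)T(y-2)$. This proves (T) for $Y$, and the same
argument applies to $-Y$.

Finally, suppose there are counterexamples with $n\to\infty$. By
\eqref{subgaussian}, we may pass to a subsequence along which the width and the
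law of $Y$ converge. By \eqref{PL} with $\theta=\frac12$, the limit law
satisfies \eqref{balls}. So (L) holds, and Proposition~\ref{criterion} gives a
contradiction. \qed

\subsection{A Schubert variety with two essential conditions}

Let $n=25N$. Take position blocks of sizes $5N,5N,15N$ and value blocks of sizes
$15N,5N,5N$. Consider the two tables
$$
M^w=N\begin{pmatrix}3&0&2\\0&5&0\\12&0&3\end{pmatrix},\qquad
M^*=N\begin{pmatrix}3&1&1\\3&1&1\\9&3&3\end{pmatrix},
$$
and let $w$ be the longest permutation with table $M^w$. At the grid points
$$
(5N,15N),\quad(5N,20N),\quad(10N,15N),\quad(10N,20N),
$$
the function $t_{r,s}(w)$ takes the values $3N,3N,3N,8N$. The inequality
$t_{r,s}(x)\geq t_{r,s}(w)$ at the first point implies those at the next two.
By Lemma~\ref{grid}, $X_w$ is therefore defined by \eqref{two}. In terms of
tables,
$$
\MM=\{M:\ M_{11}\geq3N,\ M_{33}\geq3N\}.
$$

The shortest permutation with table $M$ has
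$\sum_{i<i',\,j>j'}M_{ij}M_{i'j'}$ inversions, and the longest has
$\binom n2-\sum_{i<i',\,j<j'}M_{ij}M_{i'j'}$. Since $M^*$ has rank one, the two
sums agree for $M^*$. Hence
$$
m(M^*)=\tfrac12\tbinom n2,\qquad\ell(w)=\tbinom n2-39N^2.
$$
The table $M^*$ lies in $\MM$ and has largest weight, in keeping with the
notation of Section~\ref{tails}. Indeed, $A!\geq A'!\,(A')^{A-A'}$ for integers
$A\geq0$ and $A'\geq1$. Moreover $\prod(M^*_{ij})^{M_{ij}-M^*_{ij}}=1$ for every
table $M$, because $M^*$ has rank one and the same row and column sums as $M$.

Now let
$$
\mathcal U:=\{x\leq w:\ t_{5N,20N}(x)=3N\}.
$$
Since $3N$ is the least value of $t_{5N,20N}$ on $[e,w]$, this set is an order
filter. In the notation of \cite{RWY} it is the interval $[v,w]$ for the
bigrassmannian $v=v_{5N,20N,3N+1,n}$, and it indexes a basis of the ideal
$J_vH^*(X_w)$. Let $c_d$ be the number of its elements of length $d$. The point
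of the example is that this filter is centered well below the interval that
contains it.

\begin{lemma}
\label{filter}
The sequence $c_d$ is symmetric about $m_v:=\frac12\binom n2-\frac52N^2$. For
large $N$, one has $c_d>c_{d+1}$ whenever $m_v+N^2/10\leq d\leq\ell(w)$.
\end{lemma}
\begin{proof}
The tables occurring in $\mathcal U$ are
$$
\begin{pmatrix}3N&0&2N\\5N-j&j&0\\7N+j&5N-j&3N\end{pmatrix},
\qquad0\leq j\leq5N,
$$
and their shortest elements have length $34N^2+j(7N+j)$. The $q$-Vandermonde
identity gives
$$
\sum_j\frac{q^{j(7N+j)}}{[j]!\,([5N-j]!)^2\,[7N+j]!}
=\frac{[17N]!}{([5N]!)^2\,([12N]!)^2}.
$$
Summing (d) over these tables, we obtain
$$
\sum_dc_dq^d=q^{34N^2}\,\frac{[17N]!}{[2N]!}
\left(\frac{[5N]!}{[3N]!}\right)^2\left(\frac{[15N]!}{[12N]!}\right)^2.
$$
Apart from the power of $q$, this is a product of $25N$ factors $[a]$ with
$a\leq17N$. So $c_d$ is symmetric and log-concave with no internal zeros, and
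the distribution it defines has variance $O(N^3)$. Its center is
$\frac12(34N^2+\ell(w))=m_v$.

Let $d_0=\lceil m_v+N^2/10\rceil$. If $c_{d_0}$ were a largest term, all terms
within $N^2/10$ of the center would be largest. Then at most a fraction
$\frac12+o(1)$ of $\mathcal U$ would have length within $N^2/20$ of $m_v$,
contrary to Chebyshev's inequality. So $c_{d_0}$ is not a largest term, and by
log-concavity the sequence strictly decreases from $d_0$ to the end of its
support.
\end{proof}

\subsection{Proof of Theorem~\ref{sperner}}

Condition (T) was verified in Section~\ref{tails}. By
Proposition~\ref{criterion}, for large $N$ we therefore have
\begin{equation}
\label{increasing}
b_d(w)\leq b_{d+1}(w)\qquad\text{for all }d\leq\tfrac12\tbinom n2-N^2/10.
\end{equation}

For assertion (i), choose $d+1$ as large as possible so that $b_{d+1}(w)$ is a
largest Betti number. By \eqref{increasing} and Lemma~\ref{filter}, we have
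$c_d>c_{d+1}$. Take the elements of length $d$ in $\mathcal U$, together with
the elements of length $d+1$ in $[e,w]\setminus\mathcal U$. They form an
antichain, because $\mathcal U$ is a filter, and their number is
$b_{d+1}(w)+c_d-c_{d+1}>b_{d+1}(w)$.

For assertion (ii), let $m_v+N^2/10\leq d\leq\frac12\binom n2-N^2/10$. This
range has length $2.3N^2>n^2/300+1$. In it, $b_d(w)\leq b_{d+1}(w)$ and
$c_d>c_{d+1}$. An injection that sends every element to a larger one would map
$\mathcal U$ into itself. Multiplication by a cohomology class maps the ideal
$J_vH^*(X_w)$ into itself. Both are ruled out as injections by $c_d>c_{d+1}$.

For assertion (iii), we use the variance method for products of posets
\cite[Chapter 7]{Engel}. By the tightness proved in Section~\ref{tails} and by
(e), the mean of $\ell$ on $[e,w]$ is $\frac12\binom n2+o(N^2)$. Fix $N$ large
enough that this exceeds $m_v$, the mean of $\ell$ on $\mathcal U$. Then $\ell$
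and the indicator function $1_{\mathcal U}$ have negative covariance on $[e,w]$.
So for small $\epsilon>0$, the standard deviation $\tau'$ of
$\ell':=\ell+\epsilon1_{\mathcal U}$ is less than the standard deviation $\tau$
of $\ell$.

The Bruhat interval of $(X_w)^K$ is $[e,w]^K$. The sum of $\ell'$ over the $K$
coordinates increases by at least $1$ along every strict relation. Hence the
preimage of each interval $[t,t+1)$ is an antichain. By the central limit
theorem and the pigeonhole principle, one of these antichains contains at least
a fraction $(1-o(1))/(\tau'\sqrt{2\pi K})$ of $[e,w]^K$. By the local central
limit theorem, the largest rank contains a fraction
$(1+o(1))/(\tau\sqrt{2\pi K})$. So any $c$ with $1<c<\tau/\tau'$ will do. \qed

\section{A question}

\begin{question}
Are the Betti numbers of $X_w$ unimodal for every element $w$ of every finite
Weyl group?

Is this true, with finitely many exceptions, in either of the following cases?
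\begin{enumerate}
\item[$\bullet$] The element $w$ has at most $k$ right ascents, with no
restriction on its left ascents. Theorem~\ref{grass} is the case $k=1$ in type
$A$.
\item[$\bullet$] The size of $\Ess(w)$ is at most a small power of the rank of
$W$.
\end{enumerate}
\end{question}

\noindent
The bound on $|\Ess(w)|$ plays two roles in Section~\ref{proof}. It provides a
block of size proportional to $n$, which smooths the Betti numbers on the scale
$n^{3/2}$. It also keeps the tables in a space of fixed dimension, on which
Lemma~\ref{path} and the compactness argument depend. In the first case above
the large block is still present, so only conditions (T) and (L) remain to be
proved.

\end{document}
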